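# Stable three-dimensional vortex solitons of arbitrarily high charge in trap-free Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Self-bound three-dimensional vortices are considered in the Gross-Pitaevskii equation with cubic-quintic and dipole-dipole nonlinearities. It is proved that spectrally stable vortex solitons exist for every sufficiently large topological charge $m$, with a number of atoms proportional to $m^6$. The dipolar interaction may be absent, or weak and of either sign. The vortices are also nonlinearly stable against perturbations with $j$-fold rotational symmetry, $j\ge2$, which include the usual splitting modes. The proof is analytical.

## I. Introduction

A Bose-Einstein condensate (BEC) with two-body attraction and three-body repulsion can hold itself together without a trap. When such a state carries a vortex, it tends to split into fragments, and this tendency grows with the topological charge $m$.

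In two dimensions, computations indicate that broad cubic-quintic (CQ) vortices of any charge can be stable [1,2]. In three dimensions (3D), Mihalache *et al.* found stable CQ vortices with $m=1$ [3]. Zaliznyak and Yakimenko added dipole-dipole (DD) interactions and numerically obtained stable vortices with $m=2$, but none with $m>2$ [4].

Kartashov *et al.* later computed stable 3D quantum droplets with $m=1,2$ in binary condensates [5]. They anticipated stable higher charges at very large norms, without giving data or a proof. Further computations concern particular higher charges, including trapped states [6]. In molecular dipolar droplets, total charges above two were recently found to be stable when the core is divided into well-separated unit vortices [7]. The rigorous results known to us give stability only within the axially symmetric class [8], which excludes the splitting modes.

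We ask whether there is any upper limit on the charge of a stable single-core vortex soliton in a uniform conservative 3D medium. For the model of Ref. [4] we prove that there is none.

## II. Model equations

The dimensionless Gross-Pitaevskii equation (GPE) of Ref. [4] is
$$i\Psi_t+\Delta\Psi+|\Psi|^2\Psi-|\Psi|^4\Psi+C\,\Theta[|\Psi|^2]\Psi=0. \tag{1}$$
Here $\Theta$ is the Fourier multiplier $\frac{4\pi}3(3\cos^2\alpha-1)$, and $\alpha$ is the angle between the wave vector and the $z$ axis. For a parameter $k>0$ we put
$$\varepsilon=\frac{k}{2m^2},\qquad \Psi=\frac{\sqrt3}{2}e^{3it/16}u(x,\tau),\qquad x=\frac{\sqrt3}{4}\varepsilon\mathbf r,\qquad \tau=\frac{3}{16}\varepsilon^2t .$$
The equation for $u$ conserves $\|u\|^2=\int|u|^2$ and
$$E(u)=\int \varepsilon|\nabla u|^2+\frac{W(|u|)}{\varepsilon}-\frac{2C}{\varepsilon}|u|^2\Theta[|u|^2],\qquad W(f)=f^2(1-f^2)^2 .$$
Let $\mathcal G$ be the set of minimizers of $E$ among functions $f(\rho,z)e^{im\varphi}\in H^1(\mathbb R^3)$ with $\|u\|^2=V:=4\pi/3$. Its elements are stationary vortex solitons of Eq. (1) with
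$$N=\int|\Psi|^2d^3\mathbf r=\frac{512\pi}{3\sqrt3}\,\frac{m^6}{k^3}.$$

**Theorem.** *For every sufficiently small $k>0$ there is $m_0(k)$, and for every $m\ge m_0$ there is $C_0(k,m)>0$, such that for $|C|<C_0$ the set $\mathcal G$ is nonempty and the following hold.*

*(i) Every vortex in $\mathcal G$ is spectrally stable. That is, the linearization of Eq. (1), with no symmetry imposed on the perturbation, has no spectrum with positive growth rate.*

*(ii) Let $j\ge2$. Consider $H^1$-continuous solutions that conserve the norm and energy and satisfy $u(\rho,\varphi+2\pi/j,z)=e^{2\pi im/j}u(\rho,\varphi,z)$. Such a solution stays in any prescribed $H^1$ neighborhood of $\mathcal G$, for as long as it exists, if it starts close enough to $\mathcal G$.*

Below, $c$ and $K$ denote positive constants, and $\lesssim$ means inequality up to a constant. In Secs. III B and IV B the constants are independent of small $k$. In Secs. III C and IV C, $k$ is fixed and they are independent of $\varepsilon$. They never depend on the azimuthal index $n$.

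We repeatedly use the ground-state and localization identities for a Schrödinger operator $L$:
$$\langle Y\xi,LY\xi\rangle=\int Y^2|\nabla\xi|^2+\xi^2\,YLY, \tag{2}$$
$$\langle v,Lv\rangle=\sum_i\langle\chi_iv,L\chi_iv\rangle-\int\sum_i|\nabla\chi_i|^2v^2,\qquad \sum_i\chi_i^2=1 . \tag{3}$$

## III. Stationary 3D vortex solitons

### A. Existence

At fixed norm, $E-\|u\|^2/\varepsilon$ is bounded below. Its infimum is negative for large $m$ and small $|C|$, because at $C=0$ the infimum of $E$ stays bounded as $\varepsilon\to0$ (Step 1 of Lemma 2). A dilation by $s>1$ multiplies the kinetic energy by $s$, and the norm and all other terms by $s^3$. The infimum is therefore strictly subadditive. Axial symmetry prevents a lump of mass from escaping radially.

Concentration-compactness [8,9] now shows that minimizing sequences are precompact in $H^1$ up to shifts in $z$. Thus $\mathcal G\ne\emptyset$. Up to a constant phase, $f>0$ for $\rho>0$.

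Until Sec. IV D we take $C=0$. Then
$$-\Delta f+\frac{W'(f)}{2\varepsilon^2}+\frac U\varepsilon f=0,\qquad U=\frac{k}{2\rho^2}-\mu ,$$
where $\mu$ is a Lagrange multiplier. Define
$$L_+=-\Delta+\frac{W''(f)}{2\varepsilon^2}+\frac U\varepsilon,\qquad L_-=-\Delta+\frac{W'(f)}{2\varepsilon^2f}+\frac U\varepsilon ,$$
acting on functions of $(\rho,z)$. We have
$$L_-f=0,\qquad L_+f_z=0,\qquad L_+f_\rho=-\frac{f_\rho}{\rho^2}+\frac{kf}{\varepsilon\rho^3}. \tag{4}$$
Positivity of $f$ gives $L_-\ge0$, and minimality gives $L_+\ge0$ on $f^\perp$.

Reflecting either half of $f$ in a horizontal plane that bisects the norm gives another minimizer. By unique continuation, $f$ is even about this plane, which we take as $z=0$. Odd functions are orthogonal to $f$, so $f_z$ is a Dirichlet ground state of $L_+$ in $z>0$. Hence $f_z<0$ there.

Dilating any competitor $\tilde f$ to the prescribed norm gives
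$$E(f)\le E(\tilde f)+\frac{E(f)}V\,\big|\|\tilde f\|^2-V\big|, \tag{5}$$
where $E(f)$ stands for $E(fe^{im\varphi})$. Thus $\mu$ is bounded. The maximum principle gives $f\le1+O(\varepsilon)$, and elliptic estimates give $|\nabla f|\lesssim1/\varepsilon$ away from the axis.

### B. The limiting drop

As $m\to\infty$, the vortex will approach a liquid drop $D$ that minimizes
$$\mathcal F(D)=\operatorname{Area}(\partial D)+k\int_D\rho^{-2}$$
among axisymmetric sets of volume $V$, and whose vertical sections are intervals centered at $z=0$. Write $\Sigma=\partial D$, and let $\nu=we_\rho+\nu_ze_z$ be the outward normal.

**Lemma 1.** *Every such drop is a smooth solid torus $\{a<\rho<R,\ |z|<h(\rho)\}$. For a constant $p$, the sum $H$ of its principal curvatures and the function $w$ satisfy*
$$H=p-\frac k{\rho^2},\qquad \rho w=\frac p2(\rho^2-a^2)-k\ln\frac\rho a-a. \tag{6}$$
*As $k\to0$, we have $p\to2$, $R\to1$ and $a/k\to1$. The only zero $\rho_0$ of $w$ obeys $k\lesssim\rho_0^2\lesssim k\ln(1/k)$. The surface converges smoothly to the unit sphere away from the axis, and $|\nu-x|\to0$ uniformly on $\Sigma\cap\{\rho\ge k^{2/3}\}$.*

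*Proof.* In the half-plane $\rho>0$ this is a planar isoperimetric problem with smooth weights. Its boundary consists of smooth embedded curves satisfying $H+k/\rho^2=p$ [10]. Variation by dilations gives
$$3pV=2\operatorname{Area}(\Sigma)+k\int_D\rho^{-2},$$
so $p>0$. Along each curve, $d(\rho w)=\rho H\,d\rho$. Hence $\rho w=p\rho^2/2-k\ln\rho+\text{const}$. Since $|w|\le1$, the curve stays in a compact range of positive $\rho$. It has finite length, so it is closed.

The form of the vertical sections excludes cavities. If $D$ split into two parts $D_i$, dilating each to volume $V$ would give $\mathcal F(D_i)>\mathcal F(D)|D_i|/V$. The sum of these inequalities is a contradiction. So there is one curve.

Its extreme radii satisfy $w(a)=-1$ and $w(R)=1$, which gives Eq. (6). Strict convexity of $\rho w$ shows that $|w|<1$ in between, that $w$ has one zero, and that $h'=-w/\sqrt{1-w^2}$. The condition $w\ge-1$ near $a$ gives $k/a\le1+pa$.

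A ball pierced by a cylinder of radius $k$ shows that $\mathcal F(D)\le4\pi+o(1)$. By the isoperimetric inequality and its stability [10], $p\to2$ and $D$ tends to the unit ball in $L^1$. Thus $a\to0$ and $\liminf\max h\ge1$. Equation (6) then gives $R\to1$.

Suppose that $k/a\le1-c$ along a sequence. On $(a,\rho_0)$, Eq. (6) gives
$$|w|\le\frac a\rho\Big(1+\ln\frac\rho a\Big),\qquad 1-|w|\ge c\Big(1-\frac a\rho\Big).$$
Integrating $h'$ yields $\max h=h(\rho_0)=O(a\ln^2a)\to0$, which is impossible. Hence $a/k\to1$, and the bounds on $\rho_0$ follow from Eq. (6).

Smooth convergence follows from the curvature equation, integrated from $(R,0)$. Finally, $w-\rho\to0$ uniformly for $\rho\ge k^{2/3}$. The formula for $h'$ then gives $h-\sqrt{1-\rho^2}\to0$ on $[k^{2/3},1/2]$, which proves the last claim. ∎

### C. The surface layer

Let $d$ be the signed distance to $\Sigma$, positive outside, and let $s$ be the nearest point of $\Sigma$. Let $g$ be the kink defined by $g'=-g(1-g^2)$ and $g(0)=1/2$. It satisfies
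$$\int g'^2=\tfrac14,\qquad \int g|g'|=\tfrac12,\qquad \int W''(g)|g'|=0 . \tag{7}$$

**Lemma 2.** *Fix $k$ and let $m\to\infty$. Along a subsequence, $f\to1_D$ in $L^2$ for a drop $D$ as in Lemma 1. The convergence is uniform outside every neighborhood of $\Sigma$. The level set $f=1/2$ is a graph $d=d_\varepsilon(s)$, with $d_\varepsilon\to0$ in $C^1$. In terms of $y=(d-d_\varepsilon(s))/\varepsilon$,*
$$f-g(y)\to0,\qquad \varepsilon\nabla f-g'(y)\nu\to0 \tag{8}$$
*uniformly for bounded $y$. The set $T=\{1/16\le f\le15/16\}$ lies in a strip $|y|<K_0$. Near $\Sigma$,*
$$|\nabla f|\lesssim\varpi:=\varepsilon+\varepsilon^{-1}e^{-c|y|}. \tag{9}$$

*Proof. Step 1: convergence of the energy.* By the Modica-Mortola theorem [11], $\int\varepsilon|\nabla f|^2+W/\varepsilon$ Γ-converges to the area times $2\int_0^1\sqrt W=1/2$, and bounded-energy sequences are locally precompact. The centrifugal term $\frac k2\int f^2/\rho^2$ is lower semicontinuous.

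For the upper bound, it suffices to treat smooth bounded sets that avoid the axis. Indeed, finiteness of $\int_D\rho^{-2}$ lets one remove suitable thin cylinders at vanishing cost. The norm is restored by dilation. Thus the limiting energy is $\mathcal F/2$.

No mass is lost at infinity. The region $f\le1/2$ carries mass $O(\varepsilon)$. Some set $\{f>t\}$, with $1/4<t<1/2$, has bounded area and volume. By axial symmetry and monotonicity in $|z|$, its volume in each distant unit cube is uniformly small. Summing the relative isoperimetric inequality over these cubes shows that its total distant volume is small.

Hence $f\to1_D$ for a minimizer $D$, and the energies converge. In particular, the integral of $\varepsilon|\nabla f|^2+W/\varepsilon$ outside any neighborhood of $\Sigma$ tends to zero.

*Step 2: uniform convergence.* We use a cutoff argument in the manner of Ref. [12]. Fix $\theta\le1/16$ and a small $\delta$. The energy density controls $|\nabla\int_0^f\sqrt W|$. By Fubini's theorem in the meridian plane, $f<\theta$ on some surface $d=\delta'\in(\delta/2,\delta)$.

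In $O=\{d>\delta'\}$, replace $f$ by $\tilde f=(2\theta-f)_+$ wherever $f>\theta$. Let $O_1=O\cap\{f>1/4\}$ and $M_1=\int_{O\setminus O_1}(f^2-\tilde f^2)$. Then
$$M_1/\varepsilon+|O_1|^{2/3}\lesssim E(f)-E(\tilde f)\lesssim M_1+|O_1| .$$
The first term on the left comes from the decrease of $W$. The second comes from the layer $2\theta<f<1/4$, by the coarea and isoperimetric inequalities. The upper bound is Eq. (5). As $|O_1|\to0$, both $M_1$ and $|O_1|$ must vanish. So $f\le\theta$ in $O$.

The same replacement applied to $1-f$ gives $f\ge1-\theta$ for $d<-\delta$. There $\rho\ge a$, so the extra centrifugal energy is bounded by a constant times the change of norm.

*Step 3: the local profile.* Magnify the meridian plane by $1/\varepsilon$ around any points of $T$. Subsequences converge in $C^2_{\rm loc}$ to solutions of $\Delta v=W'(v)/2$ in $\mathbb R^2$ with $0\le v\le1$. By Eq. (5) these are local minimizers, since a local change affects the energy at order $\varepsilon$ and the norm at order $\varepsilon^2$.

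Bounded stable solutions of an autonomous semilinear equation in $\mathbb R^2$ are one-dimensional [13]. Periodic solutions and the intermediate constant solution are unstable, so every limit is a straight kink. In particular, $|\nabla f|\gtrsim1/\varepsilon$ on $T$.

Outside $T$, the potential of $L_+$ exceeds $c\varepsilon^{-2}$. Equation (4) and exponential barriers give, near $\Sigma$,
$$|\nabla f|\lesssim\varepsilon+\varepsilon^{-1}e^{-c\operatorname{dist}(x,T)/\varepsilon}. \tag{10}$$
A meridian disk of radius $\varepsilon$ centered in $T$ carries energy at least $c\varepsilon$. Thus $O(1/\varepsilon)$ such disks cover $T$, and Eq. (10) gives $\int|\nabla f|\lesssim1$ near $\Sigma$.

*Step 4: the direction of the layer.* We use the curvature estimate of Ref. [14]. Let $\chi$ and $\chi_*$ be cutoffs with small disjoint supports near $\Sigma$, with $\int_\Sigma\chi_*\nu_z\ne0$. The function $A_*=\chi_*f_z$ has $\varepsilon\langle A_*,L_+A_*\rangle\lesssim1$, by Eqs. (2) and (4). Also $\langle f,A_*\rangle\to-\frac12\int_\Sigma\chi_*\nu_z$.

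By Step 3, a bounded multiple of $A_*$ makes $A=\chi|\nabla f|$ orthogonal to $f$. Hence $\varepsilon\langle A,L_+A\rangle\ge-K$. If $\vartheta$ is the angle of $\nabla f$ in the meridian plane, Eqs. (2) and (4) give
$$\varepsilon\int\chi^2|\nabla f|^2|\nabla\vartheta|^2=\varepsilon\sum_{i=\rho,z}\langle\chi f_i,L_+\chi f_i\rangle-\varepsilon\langle A,L_+A\rangle\lesssim1 .$$

By the coarea formula, some level between $1/3$ and $2/3$ consists of closed meridian curves whose curvature is bounded in $L^2$. Their tangents are uniformly Hölder continuous. The curves lie within $o(1)$ of $\Sigma$, so their tangents converge uniformly to those of $\Sigma$.

The level set therefore covers $\Sigma$ under normal projection. It has one sheet, because the normal at $\rho=\rho_0$ is vertical and $f$ is monotone along it. Every point of $T$ is within $O(\varepsilon)$ of this sheet, so all the kinks of Step 3 have normal $\nu$. The remaining claims follow from Step 3 and Eq. (10). ∎

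## IV. Stability and dynamics

### A. Linearized equations

Write $u=(f+v_1+iv_2)e^{im\varphi-i\mu\tau/\varepsilon}$ and consider modes
$$(v_1,v_2)=\Big(A,\frac{iB}{2\sqrt\varepsilon}\Big)\exp\Big(in\varphi+\frac{i\omega\tau}{2\sqrt\varepsilon}\Big).$$
With $\gamma=\sqrt{2k}$, they obey
$$4\varepsilon\Big(L_++\frac{n^2}{\rho^2}\Big)A-\frac{2n\gamma}{\rho^2}B=\omega B,\qquad \Big(L_-+\frac{n^2}{\rho^2}\Big)B-\frac{2n\gamma}{\rho^2}A=\omega A. \tag{11}$$
It suffices to take $n\ge0$. The energy of the perturbation is
$$Q_n=\mathfrak a_n(A)+\mathfrak b_n(B)-4n\gamma\operatorname{Re}\langle A,B/\rho^2\rangle,$$
where $\mathfrak a_n=4\varepsilon\langle A,(L_++n^2/\rho^2)A\rangle$ and $\mathfrak b_n=\langle B,(L_-+n^2/\rho^2)B\rangle$. Equation (11) gives $Q_n=2\omega\operatorname{Re}\langle A,B\rangle$. Therefore
$$\omega\notin\mathbb R\quad\Longrightarrow\quad Q_n=\operatorname{Re}\langle A,B\rangle=0. \tag{12}$$

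The mode $n=1$ moves the core off center, and $Q_1$ need not be positive. For this mode alone we pass to a slowly rotating frame. Put
$$\Omega=k^{1/12},\qquad \tilde Q_n=Q_n+4\Omega\,\delta_{n1}\operatorname{Re}\langle A,B\rangle,\qquad \mathcal N=4\varepsilon\|A\|^2+\|B\|^2 .$$

**Proposition.** *Let $k$ be small, $m\ge m_0(k)$ and $C=0$. For every minimizer, $\tilde Q_n\ge\varepsilon\mathcal N$ for all $n\ge2$. The same holds for $n=1$ if $\langle\rho f,A\rangle=0$.*

The forms have real coefficients, so we may take $A$ and $B$ real. We first prove the corresponding statement for the drop.

### B. Perturbations of the drop

For a surface displacement $\eta\in H^1(\Sigma)$ and a phase $\beta\in H^1(D)$, both independent of $\varphi$, define
$$J_n(\eta)=\int_\Sigma|\nabla\eta|^2+\frac{P_n}{\rho^2}\eta^2,\qquad P_n=n^2-\rho^2|\mathrm{II}|^2-\frac{2kw}\rho,$$
$$I_n(\beta)=\int_D|\nabla\beta|^2+\frac{n^2}{\rho^2}\beta^2,$$
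$$q_n=J_n+I_n-2n\gamma\int_\Sigma\frac{\eta\beta}{\rho^2},\qquad \tilde q_n=q_n+2\Omega\,\delta_{n1}\int_\Sigma\eta\beta .$$
Here $\mathrm{II}$ is the second fundamental form. Let $\mathcal J_n$ be the operator of $J_n$.

Every infinitesimal rigid motion $\mathbf K$ satisfies $(\Delta_\Sigma+|\mathrm{II}|^2)(\mathbf K\cdot\nu)=\mathbf K\cdot\nabla_\Sigma H$. Together with Eq. (6), this gives, for any affine function $\ell(z)$,
$$\mathcal J_0\nu_z=0,\qquad \mathcal J_1(\rho\ell'\nu_z-\ell w)=2k\ell/\rho^3 . \tag{13}$$

The mechanism of stability can be seen in a straight hollow core, a classical problem [15]. For radius $a=k$, a $z$-independent mode has energy proportional to $(n^2+1)\eta^2/a-2n\sqrt{2/a}\,\eta\beta+n\beta^2$. The determinant is $n(n-1)^2/a$, which is positive for $n\ge2$. The next lemma treats the whole drop, including the marginal mode $n=1$.

**Lemma 3.** *For small $k$ and $(\eta,\beta)\ne0$, we have $\tilde q_n>0$ for all $n\ge2$. The same holds for $n=1$ if $\int_\Sigma\rho\eta=0$.*

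*Proof for $n\ge2$.* The principal curvatures are $w/\rho$ and $H-w/\rho$. With $l=\ln(\rho/a)$, Lemma 1 gives, uniformly on $\Sigma$,
$$P_n=n^2+\frac{k^2}{\rho^2}-\frac{p^2\rho^2}2-2\Big(\frac{p\rho}2-w-\frac k\rho\Big)^2=n^2-2\rho^2+(1-2l^2)e^{-2l}+o(1).$$
Since $(1-2l^2)e^{-2l}\ge-2e^{-2}>-0.3$, we have $P_n\ge n^2/3$.

Let $\chi=(1-\rho/\rho_0)_+$. The divergence theorem gives two trace inequalities:
$$n\int_\Sigma\frac{\chi|w|\beta^2}\rho=-n\int_D\frac{\partial_\rho(\chi\beta^2)}\rho\le\int_D\chi\Big(\beta_\rho^2+\frac{n^2\beta^2}{\rho^2}\Big)+(1-\chi)\frac{n\beta^2}{\rho^2}\le I_n,$$
$$n\int_\Sigma(x\cdot\nu)\beta^2=n\int_D\big(2\beta\,x\cdot\nabla\beta+3\beta^2\big)\lesssim I_n .$$
Combining them, with an absolute constant $c$, we obtain
$$I_n\ge n\int_\Sigma\frac{\sigma\beta^2}{\rho},\qquad \sigma=0.9\,\chi|w|+c\rho\,x\cdot\nu .$$
The resulting surface integrand in $q_n$ is positive definite provided
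$$\sigma\rho/k>2n/P_n . \tag{14}$$

Fix a large constant $\Lambda$. For $\rho\ge\Lambda\sqrt k$ we have $x\cdot\nu\ge1/2$. Then $\sigma\rho/k\ge c\Lambda^2/2>3\ge2n/P_n$.

For $\rho\le\Lambda\sqrt k$, Eq. (6) gives $-\rho w/k=(1+l)(1+o(1))$. To see this, note that $\rho^2/k\to0$ for $\rho\le k^{2/3}$, while $l\to\infty$ for larger $\rho$. As this holds for every fixed $\Lambda$, we get $\rho_0/\sqrt k\to\infty$, and so $\chi\to1$ in this region. Thus $\sigma\rho/k\ge(0.9-o(1))(1+l)$.

Here $n/P_n$ is largest at $n=2$. Since $0.9\cdot5>4$, Eq. (14) follows from
$$(1+l)\big[4+(1-2l^2)e^{-2l}\big]\ge5 .$$
For $l\ge1/2$, the left side exceeds $1.5\cdot3.7$. For $l\le1/2$, it is at least $(1+l)(5-2l-2l^2)\ge5$.

Consequently $q_n\le0$ forces $\eta=0$. Then $q_n=I_n$, so $\beta=0$ as well.

*Proof for $n=1$. Step 1: a sum of squares near the axis.* Cover the part $\rho<1/10$ of $\bar D$ by three patches. On $|z|<0.8$ take $\ell=1$. On $\pm z>0.7$ take $\ell=\pm z-1/2$. Set
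$$G=\rho\ell'\nu_z-\ell w,\qquad Z=\gamma\ell/\rho .$$
These pairs represent a translation and two tilts. Translation modes are used in a similar way for Ginzburg-Landau vortices [16].

On each patch, $Z$ is comparable to $\gamma/\rho$ and $G$ is comparable to $\rho+|w|$. On the middle patch this holds because $\Sigma$ lies in $\rho<k^{2/3}$, where $-w\ge\rho$. On the other patches $0.2\le\ell\le0.6$. Where $w\le0$, the claim follows from $|\nu_z|+|w|\ge1$. Where $w>0$, we have $w\le p\rho/2\le1.1\rho$ and $|\nu_z|\ge0.9$, so $G\ge0.24\rho$.

By Eq. (13) and direct differentiation,
$$\mathcal J_1G=\gamma Z/\rho^2,\qquad (-\Delta+\rho^{-2})Z=0,\qquad \partial_\nu Z=\gamma G/\rho^2 .$$
For $(\eta,\beta)=(G\xi,Z\zeta)$ supported in one patch, Eq. (2) with its boundary term gives
$$q_1=\Pi:=\int_\Sigma G^2|\nabla\xi|^2+\int_DZ^2|\nabla\zeta|^2+\gamma\int_\Sigma\frac{GZ}{\rho^2}(\xi-\zeta)^2 . \tag{15}$$

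Let $r=k^{1/3}$ and $S=\int_{\Sigma\cap\{\rho<r\}}GZ(\xi^2+\zeta^2)$. Write $\|(\eta,\beta)\|^2=\int_\Sigma\eta^2+\int_D\beta^2$. The part $\rho<r$ contributes at least $S-r^2\Pi/\gamma$ to $2\int_\Sigma\eta\beta$. For $\rho>r$, the trace inequality on vertical segments bounds $\int_\Sigma\beta^2$ by $K(\Pi+\int_D\beta^2)$. Therefore
$$\tilde q_1\ge\tfrac12\Pi+\Omega S-K\|(\eta,\beta)\|^2. \tag{16}$$

*Step 2: control of the norm near the axis.* Each such pair splits into two parts with
$$\|(\eta^\flat,\beta^\flat)\|^2\lesssim k^{1/6}S,\qquad \|(\eta^\sharp,\beta^\sharp)/\rho\|^2\lesssim\Pi . \tag{17}$$
Take $\eta^\flat=\eta1_{\rho<r}$. Its bound follows from $G/Z\lesssim k^{1/6}$ for $\rho<r$. The bound on $\eta^\sharp$ is Hardy's inequality $\int_r\xi^2\rho\,d\rho\le\int_r\xi_\rho^2\rho^3d\rho$.

Each horizontal section of the meridian domain is an interval that begins at a radius $\rho_*(z)\le\rho_0<r$. Let $\zeta_*(z)$ be the value of $\zeta$ there, and take $\beta^\flat=Z\zeta_*$. The bound on $\beta^\sharp$ is Hardy's inequality
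$$\int_{\rho_*}(\zeta-\zeta_*)^2\rho^{-3}d\rho\le\int_{\rho_*}\zeta_\rho^2\,\rho^{-1}d\rho .$$
Since $G\gtrsim|w|$, we have $S\gtrsim\gamma\int\zeta_*^2dz$. Hence $\int_D(\beta^\flat)^2\lesssim\gamma\ln(1/k)\,S$, which completes Eq. (17).

*Step 3: the limit $k\to0$.* Suppose that $\tilde q_1\le0$, $\|(\eta,\beta)\|=1$ and $\int_\Sigma\rho\eta=0$ along a sequence $k\to0$. Apply Eq. (3) with a fixed partition subordinate to the three patches and the region $\rho>1/20$. The localization errors are bounded. On the outer piece, $\tilde q_1$ controls the $H^1$ norm up to a constant.

By Eq. (16), each inner piece has $\Pi\lesssim1$ and $S\lesssim1/\Omega$. By Eq. (17), its $\flat$ part tends to zero. Thus the region $\rho<\delta$ carries squared norm $O(\delta^2)+o(1)$. Away from the axis, Eq. (15) gives $H^1$ bounds.

A subsequence therefore converges to a pair $(\eta_0,\beta_0)$ on the unit sphere and ball. It satisfies
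$$\|(\eta_0,\beta_0)\|=1,\qquad \int\rho\eta_0=0,\qquad (\eta_0,\beta_0)/\rho\in L^2 .$$

Now localize with a cutoff $\chi_\delta$ that rises from 0 at $\rho=\delta$ to 1 at $\rho=2\delta$. By Eqs. (3) and (16), the inner piece has $\tilde q_1\ge-K\delta^2-o(1)$. The limiting localization error tends to zero with $\delta$, because $(\eta_0,\beta_0)/\rho\in L^2$. The coupling in the outer piece vanishes as $k\to0$. Hence
$$\int_{\mathbb S^2}\Big[|\nabla(\chi_\delta\eta_0)|^2+(\rho^{-2}-2)(\chi_\delta\eta_0)^2\Big]+\int_{|x|<1}(\chi_\delta\beta_0)^2\le o_\delta(1).$$
The spherical form has eigenvalues $0,4,10,\dots$, and its kernel is spanned by $\rho$. Letting $\delta\to0$ gives $4\int\eta_0^2+\int\beta_0^2\le0$, a contradiction. ∎

### C. Return to the Gross-Pitaevskii equation

Lower bounds for the scalar Allen-Cahn operator near an interface are known [17]. Here we need one that includes the phase and is uniform in $n$.

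Fix $k$ and a sequence as in Lemma 2. Choose $\delta$ so small that the collar $|d|<4\delta$ is regular and avoids the axis. Let $X=\{d\le2\delta\}$, and extend $\varpi$ to the rest of $D$ by the value $\varepsilon$.

**Lemma 4.** *For pairs $(A,B)$ supported in $X$, all $n\ge1$ and small $\varepsilon$,*
$$\tilde Q_n\ge\tfrac12(\mathfrak a_n+\mathfrak b_n)-K\mathcal N\ge(cn^2-K')\mathcal N. \tag{18}$$
*If $n$ is fixed and $\tilde Q_n$ and $\mathcal N$ are bounded above, a subsequence has a limit $(\eta,\beta)\in H^1(\Sigma)\times H^1(D)$ with*
$$4\varepsilon A^2dx\rightharpoonup\eta^2d\Sigma,\qquad B^2dx\rightharpoonup\beta^21_D\,dx,$$
$$\langle\rho f,A\rangle\to\tfrac12\int_\Sigma\rho\eta,\qquad \liminf\tilde Q_n\ge\tilde q_n(\eta,\beta).$$

*Proof. Step 1: the amplitude.* Cover the collar by patches on each of which $\nu\cdot e\ge1/2$ for some $e\in\{\pm e_\rho,\pm e_z\}$. Put $e_1=e\cdot e_\rho$.

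By Eq. (8), $-\partial_ef\gtrsim1/\varepsilon$ for $|y|\le K_0$. Outside this strip, Eq. (4) and the maximum principle give $-\partial_ef\ge-K\varepsilon$ on a slightly smaller patch, since the influence of the patch boundary is exponentially small. For a large constant $M$, the function $Y=-\partial_ef+M\varepsilon$ therefore satisfies $\varepsilon\le Y\lesssim\varpi$. Moreover,
$$L_+Y=-\frac{e_1^2}{\rho^2}(Y-M\varepsilon)+\frac1\varepsilon\Big[\frac M2W''(f)-\frac{e_1kf}{\rho^3}+\varepsilon MU\Big]. \tag{19}$$
Outside the strip, the bracket exceeds 1 if $M$ is large. Inside it, $\varepsilon Y$ is comparable to 1. So $L_+Y/Y\ge1/(\varepsilon Y)-K$ throughout the patch.

Choose a partition $\sum\chi_i^2=1$ on $X$, subordinate to the smaller patches and the interior of $D$, and depending only on $s$ near $\Sigma$. In the interior, $L_+\ge c\varepsilon^{-2}$. On the patches use Eq. (2). Then Eq. (3) yields
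$$\int\frac{A^2}\varpi+\varepsilon\sum_i\int Y_i^2\Big|\nabla\frac{\chi_iA}{Y_i}\Big|^2\lesssim\mathfrak a_0(A)+K\varepsilon\|A\|^2 . \tag{20}$$

Suppose the right side is bounded. On any strip $|y|\le K_1$, we have $\varepsilon Y_i\to(\nu\cdot e)|g'|$ and $dx=(1+o(1))\varepsilon\,d\Sigma\,dy$. Since $d_\varepsilon\to0$ in $C^1$,
$$|\nabla\xi|^2\ge(1-o(1))(\xi_s^2+\varepsilon^{-2}\xi_y^2).$$
Thus $\chi_iA/Y_i$ is bounded in $H^1$ in the variables $(s,y)$, and its limit is independent of $y$. It follows that $\varepsilon A\to\eta(s)|g'(y)|$ in $L^2$ on every strip, for some $\eta\in H^1(\Sigma)$.

By Eq. (20), the contribution to $\varepsilon\|A\|^2$ from outside the strip is $O(e^{-cK_1}+\varepsilon^2)$. This proves the convergence of $4\varepsilon A^2dx$.

Now insert Eq. (19) in Eq. (2), and let $\varepsilon\to0$ and then $K_1\to\infty$. Outside the strip we use $L_+Y/Y\ge-K$. Inside it, the term with $M$ integrates to zero by Eq. (7). With $\eta_i=\chi_i\eta$, we obtain
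$$\liminf\mathfrak a_0(\chi_iA)\ge\int_\Sigma(\nu\cdot e)^2\Big|\nabla\frac{\eta_i}{\nu\cdot e}\Big|^2-\Big(\frac{e_1^2}{\rho^2}+\frac{2ke_1}{\rho^3\,\nu\cdot e}\Big)\eta_i^2=J_0(\eta_i).$$
The equality follows from Eq. (2) and from Eq. (13) with $\ell=1$. The localization errors converge to those on $\Sigma$. Summing over $i$ gives $\liminf\mathfrak a_n\ge J_n(\eta)$.

*Step 2: the phase.* Put $\beta_\varepsilon=B/f$. By Eqs. (2) and (4),
$$\mathfrak b_n=\int f^2\big(|\nabla\beta_\varepsilon|^2+n^2\beta_\varepsilon^2/\rho^2\big).$$
The regions enclosed by the surfaces $y=K_1$ are uniformly Lipschitz, and $f$ is bounded below in them. The trace inequality gives $\int_\Sigma B(s,y)^2\lesssim\mathfrak b_n/n$ for $y\le K_0+1$.

Let $\chi(y)$ rise from 0 at $K_0$ to 1 at $K_0+1$. Since $L_-\ge0$, Eq. (3) gives
$$\|\nabla(\chi B)\|^2+\varepsilon^{-2}\|\chi B\|^2\lesssim\langle\chi B,L_-\chi B\rangle\lesssim\Big(1+\frac1{\varepsilon n}\Big)\mathfrak b_n .$$
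Consequently,
$$\sup_y\int_\Sigma B(s,y)^2\lesssim\Big(\varepsilon+\frac1n\Big)\mathfrak b_n,\qquad \|\chi B\|^2\lesssim\varepsilon\,\mathfrak b_n . \tag{21}$$

Suppose $\mathfrak b_n$ is bounded. Then $\beta_\varepsilon$, extended from the regions just described, converges weakly in $H^1$ along a subsequence. Call its limit in $D$ $\beta$. By compactness of the trace, $B\to g(y)\beta|_\Sigma$ in $L^2$ on every strip. We also obtain $B^2dx\rightharpoonup\beta^21_Ddx$ and $\liminf\mathfrak b_n\ge I_n(\beta)$.

*Step 3: the coupling.* For large $n$, Eq. (20) gives $\int A^2(\varpi^{-1}+\varepsilon n^2)\lesssim\mathfrak a_n$. We also have
$$n^2\int\frac{B^2}{\varpi^{-1}+\varepsilon n^2}\lesssim\varepsilon\mathfrak b_n+\frac1\varepsilon\int B^2\min(1,n^2e^{-c|y|})\lesssim\Big(\varepsilon+\frac{1+\ln n}n\Big)\mathfrak b_n ,$$
where the middle integral is over the collar. The last step uses Eq. (21) if $n\le1/\varepsilon$, and $\|B\|^2\lesssim\mathfrak b_n/n^2$ otherwise.

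The coupling terms in $\tilde Q_n$ are bounded by $Kn\int|AB|$. By the Cauchy-Schwarz inequality, they are at most $\frac12(\mathfrak a_n+\mathfrak b_n)$ once $n\ge n_0$, for a fixed $n_0$. For $n<n_0$, they are at most $\frac12(\mathfrak a_{n_0}+\mathfrak b_{n_0})\le\frac12(\mathfrak a_n+\mathfrak b_n)+K\mathcal N$. This proves Eq. (18).

Finally, let $n$ be fixed and $\tilde Q_n$ and $\mathcal N$ be bounded above. By Eq. (18), Steps 1 and 2 apply. By Eqs. (20) and (21), the part of $\int|AB|$ outside $|y|\le K_1$ is $O\big((e^{-cK_1}+\varepsilon)^{1/2}\big)$. Equation (7) then gives $\langle A,\phi B\rangle\to\frac12\int_\Sigma\phi\eta\beta$ for every continuous $\phi$ on $X$. The same argument with $f$ in place of $B$ treats $\langle\rho f,A\rangle$. ∎

*Proof of the Proposition.* Suppose it fails along a sequence $m\to\infty$, with $\mathcal N=1$ and $\tilde Q_n\le\varepsilon$. Pass to a subsequence as in Lemma 2. Apply Eq. (3) with $\chi_1^2+\chi_2^2=1$, where $\chi_1=1$ for $d\le\delta$ and $\chi_1$ is supported in $X$.

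On the support of $\chi_2$, $f$ is small. The terms containing $\rho^{-2}$ have a nonnegative sum, since $m^2+n^2\ge2mn$. The outer piece therefore satisfies $\tilde Q_n\ge c\varepsilon^{-2}\mathcal N$. Together with Eq. (18), this shows that its norm tends to zero and that $n$ is bounded. We may take $n$ fixed.

Lemma 4 applies to the inner piece. Its limit has no mass where the cutoffs vary, so the localization error tends to zero. We obtain $\|(\eta,\beta)\|=1$ and $\tilde q_n\le0$.

A barrier gives $f\lesssim e^{-cd/\varepsilon}$ for $d\ge\delta$. So for $n=1$ the constraint passes to the limit as $\int_\Sigma\rho\eta=0$. This contradicts Lemma 3. ∎

### D. Dipolar interaction and proof of the Theorem

Fix $k$ and $m$. The potentials in the linearized equation for $u$ are bounded. The Proposition therefore implies that $\tilde Q_n$ controls the squared $H^1(\mathbb R^3)$ norm of the perturbation, uniformly in $n\ge1$, with the same constraint at $n=1$.

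For $C\ne0$, both $L_\pm$ acquire the potential $-4C\varepsilon^{-2}\Theta[f^2]$. In addition, $L_+$ acquires the operator $-8C\varepsilon^{-2}f\,\Theta[f\,\cdot\,]$, which is real and symmetric and preserves each harmonic $n$. Equations (11) and (12) remain valid.

As $C\to0$, minimizers $f_C$ form a minimizing sequence for $C=0$. After shifts, a subsequence converges in $H^1$ to a minimizer $f_0$, and the multipliers converge. Elliptic estimates and barriers give uniform exponential decay, so $\rho f_C\to\rho f_0$ in $L^2$.

The embedding $H^1\subset L^6$ and the boundedness of $\Theta$ on $L^2$ show that the Hessians converge in norm as forms on $H^1$. Hence the uniform coercivity of $\tilde Q_n$ persists for all minimizers when $|C|<C_0(k,m)$.

*Proof of (i).* The linearized operator is a bounded, relatively compact perturbation of its constant-coefficient limit, whose frequencies are real. Any nonreal point of the spectrum is therefore an eigenvalue of Eq. (11) for some $n$. Suppose $\omega$ is such a point.

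For $n\ge2$, Eq. (12) contradicts coercivity.

For $n=1$, translation invariance shows that $(f_\rho,\gamma f/\rho)$ solves Eq. (11) with $\omega=0$. The left sides of Eq. (11) map $(0,\rho f)$ to $-2(\gamma f/\rho,f_\rho)$. Pairing Eq. (11) with these two vectors gives
$$\omega\big(\langle f_\rho,B\rangle+\gamma\langle f/\rho,A\rangle\big)=0,\qquad \omega\langle\rho f,A\rangle=-2\big(\langle f_\rho,B\rangle+\gamma\langle f/\rho,A\rangle\big).$$
Thus $\langle\rho f,A\rangle=0$. Equation (12) gives $\tilde Q_1=0$, again contradicting coercivity.

For $n=0$, pairing the second equation with $f$ gives $\langle f,A\rangle=0$. Then $\mathfrak a_0\ge0$ by minimality, and $\mathfrak b_0\ge0$. Equation (12) forces $L_-B=0$. Hence $A=0$, and then $B=0$. ∎

*Proof of (ii).* Let $u$ have the stated symmetry and $\|u\|^2=V$. Suppose it lies within a small $H^1$ distance $\delta$ of an element of $\mathcal G$ with multiplier $\mu$. Write $u=u_0+u_\perp$, where $u_0$ is the component proportional to $e^{im\varphi}$. The remainder contains only modes with $|n|\ge2$.

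Put $\mathcal S=E-\mu\|\cdot\|^2$. Rotational symmetry gives $\mathcal S'(u_0)u_\perp=0$. Coercivity and continuity of the Hessian then give
$$\mathcal S(u)\ge\mathcal S(u_0)+c\|u_\perp\|_{H^1}^2 .$$
The constants are uniform, since $\mathcal G$ is compact up to shifts.

Let $\hat u_0$ be the positive multiple of $u_0$ with $\|\hat u_0\|^2=V$. Since $\mathcal S'=O(\delta)$ nearby, this rescaling changes $\mathcal S$ by $O(\delta\|u_\perp\|^2)$. Hence
$$E(u)\ge E(\hat u_0)+\tfrac c2\|u_\perp\|_{H^1}^2 . \tag{22}$$

We finish with the argument of Cazenave and Lions [9]. If (ii) failed, conservation would give symmetric states at a fixed small distance from $\mathcal G$, with norms and energies tending to those of $\mathcal G$. After normalization, Eq. (22) shows that $u_\perp\to0$ and that $\hat u_0$ is a minimizing sequence. By Sec. III A the states approach $\mathcal G$, a contradiction. ∎

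## V. Conclusions

We have shown that the trap-free CQ Gross-Pitaevskii equation has spectrally stable 3D vortex solitons of every sufficiently large charge, with weak DD interactions or with none. Each is a nearly spherical drop with a single hollow core. Surface tension and the centrifugal pressure gradient at the core make all splitting modes cost energy. The remaining mode, $n=1$, is controlled in a slowly rotating frame. The limit $m\le2$ seen in Ref. [4] therefore does not hold for the model as a whole.

The constants $m_0$ and $C_0$ come from compactness arguments and are not explicit. The theorem does not decide a particular small charge such as $m=3$, or the coupling $C=0.3$ used in Ref. [4]. Nonlinear stability is proved for the set $\mathcal G$ under perturbations with a discrete rotational symmetry. For general perturbations the result is spectral.
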